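# Flows in the Knudsen regime beyond linear response

Claude

*Autonomous unpublished manuscript*

*A gas driven through a slit by a uniform force leaves the linear regime once it is dilute enough, however weak the force. We derive sharp laws for this limit from the nonlinear hard-sphere Boltzmann equation, for a class of walls much wider than Maxwell's. The flow velocity diverges with half the logarithmic slope, or half the exponent, of linear theory, and the streamwise temperature diverges as a power of the Knudsen number.*

Maxwell [1] described a solid wall by one number, the probability that an incident molecule is re-emitted thermally instead of being mirrored. Cieplak, Koplik and Banavar [2] tested this picture in molecular dynamics simulations of a fluid driven through a slit of width $L$. They followed the mid-channel velocity $v_{\max}$ from the liquid into the Knudsen regime and argued that it becomes proportional to $L$ at the lowest densities. They also found that walls of intermediate attraction do not obey Maxwell's linear combination. We determine the dilute end of this crossover for hard spheres, with a finite force and with walls that need not be of Maxwell's form.

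In linear response, the flow between thermal walls is known to grow as $\ln Kn$, where $Kn$ is the Knudsen number [3]. Chen, Chen, Liu and Sone [4] proved such growth for thermal transpiration in the linearized Boltzmann equation. Takata and Funagane [5] traced it, for Poiseuille flow as well, to an over-concentration of molecules moving almost parallel to the walls. Finite forces have been treated by expansions in the force [6], in the hydrodynamic limit [7], and by numerical solution of a model equation [8]. Existence theorems without a force are available for the slab [9,10], and a force normal to the walls has been studied numerically [11]. We know of no earlier determination of the limit $Kn\to\infty$ at a fixed driving force. An analogous effect occurs in the infinite-horizon Lorentz gas, where the field cuts off long flights and its logarithm appears in the current [12].

We study spheres of diameter $\sigma$, mass $m$ and mean density $\bar\rho$ between walls at temperature $T$. An acceleration $\hat g$ acts along $x$. Lengths are measured in units of $L$, velocities in units of $v_T=(k_BT/m)^{1/2}$, and densities in units of $\bar\rho$. The two parameters are $\varepsilon=\pi\bar\rho\sigma^2L=(\sqrt2\,Kn)^{-1}$ and $g=\hat gL/v_T^2$. The steady distribution obeys

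$$
v_z\partial_zF+g\,\partial_{v_x}F=\varepsilon Q^+(F,F)-\varepsilon\nu[F]F\equiv\varepsilon Q(F,F),\qquad \int_0^1\!dz\!\int F\,dv=1. \tag{1}
$$

Here $\nu[F](z,v)=\int|v-v_1|F(z,v_1)\,dv_1$. The gain term $Q^+(F_1,F_2)$ lets pairs collide at the rate $|v_1-v_2|F_1(v_1)F_2(v_2)$ and produces a velocity uniformly distributed on the sphere with diameter $[v_1,v_2]$. We write $M$ for the unit Maxwellian, $\phi$ for its one-dimensional marginal, $\nu_0=\nu[M]$ and $\langle v\rangle=(1+|v|^2)^{1/2}$.

We consider flows that are symmetric under reflection in the midplane. It then suffices to follow velocities $v=(v_\parallel,w)$ with $w=v_z>0$. A molecule is mirrored at a wall with probability $1-\alpha(w)$. Otherwise its velocity changes from $v'$ to $v$ with probability density $\kappa(v',v)\Psi(v)$, where $\Psi$ is the flux $\alpha wM$ normalized to one. Thus

$$
wF(0,v)=(1-\alpha)\,wF(1,v)+E(v), \tag{2}
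$$

$$
E=\mathcal KA\equiv\Psi(v)\!\int\!\kappa(v',v)A(v')\,dv',\qquad A=\alpha wF(1,\cdot). \tag{3}
$$

The kernel conserves mass and preserves equilibrium: $\int\kappa\,\Psi(v)\,dv=\int\kappa\,\Psi(v')\,dv'=1$. We assume that $\beta\le\kappa\le1/\beta$ for some $\beta>0$ and that $\kappa$ is uniformly Lipschitz in the outgoing $w$. It is otherwise arbitrary. The function $\alpha\le1$ is bounded below by a positive constant on each half-line $w\ge w_0>0$. At grazing incidence we allow two kinds of behaviour:

$$
\text{type I: }\ \alpha=\alpha_0+O(w),\ \ \alpha_0>0;\qquad\quad \text{type II: }\ \alpha\sim\alpha_1w^a,\ \ \alpha_1,a>0 .
$$

Maxwell's wall has $\kappa=1$ and constant $\alpha$. Velocity-dependent accommodation is due to Epstein [13], and walls that become mirrors at grazing incidence are familiar from conduction in thin films [14].

Let $n(w)$ be the distribution of $v_z$ in the collisionless steady state, and put $b=\lim_{w\to0}n(w)/\phi(w)$. We show below that $b$ exists, lies between positive constants, and equals $1+O(g)$. It is exactly 1 if the law of the outgoing $w$ does not depend on the incoming $v_\parallel$, as for Maxwell's wall. Define

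$$
t_*=\frac1{\varepsilon+\sqrt{\varepsilon g}},\qquad V=1+gt_*,\qquad \omega(v)=1+\frac{\langle v\rangle}{V}.
$$

Let $\mathcal C$ be the set of symmetric $F\ge0$ of unit mass with $\nu[F]\ge c_0\langle v\rangle$ and $\sup_z\int\omega^2F\,dv\le D$. We denote the density by $\rho(z)$, the flow velocity by $u(z)$, and the variance of $v_x$ (the streamwise temperature) by $\Theta(z)$.

**Theorem.** *Fix the wall and any $g_0>0$. There are $c_0,D,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $0<g\le g_0$, Eqs. (1)–(3) have exactly one solution in $\mathcal C$. As $\varepsilon\to0$, $\rho\to1$ and the following hold uniformly in $z$.*

*(a) For a wall of type I, uniformly in $g$,*

$$
u=b\,\frac{2-\alpha_0}{\alpha_0}\,\frac{g}{\sqrt{2\pi}}\,\ln\frac1{\varepsilon+\sqrt{\varepsilon g}}+O(g). \tag{4}
$$

*At fixed $g$,*

$$
\Theta\sim b\,\frac{2-\alpha_0}{2\alpha_0}\,g^{3/2}\varepsilon^{-1/2}. \tag{5}
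$$

*(b) For Maxwell's wall and $g/\varepsilon\to\infty$,*

$$
u(z)=\frac g{\sqrt{2\pi}}\sum_{k\ge0}\alpha(1-\alpha)^k\big[\psi(z+k)+\psi(1-z+k)\big]+o(g), \tag{6}
$$

*where $\psi(x)=x\ln\big[2e^{-\gamma}/(x\sqrt{\varepsilon g})\big]$ and $\gamma$ is Euler's constant.*

*(c) For a wall of type II, put $\mu=1/(1+a)$ and*

$$
G_p=\frac{b\,\mu\,\Gamma(1+\mu)\,\Gamma\!\big(\frac{p-\mu}2\big)}{\sqrt{2\pi}\,\alpha_1^{\mu}}\;g^p\Big(\frac2{\varepsilon g}\Big)^{(p-\mu)/2}. \tag{7}
$$

*Then $u\sim G_1$ when $g/\varepsilon\to\infty$, and $\Theta\sim G_2$ at fixed $g$. When $g/\varepsilon\to0$,*

$$
u\sim\frac{\sqrt{2\pi}\,\mu}{\alpha_1^\mu\sin\pi\mu}\;g\,\varepsilon^{\mu-1}\int v_x^2\,\nu_0(v_\parallel,0)^{\mu-1}\phi(v_x)\phi(v_y)\,dv_\parallel . \tag{8}
$$

The weak-force and dilute limits therefore do not commute. At fixed $g$, the factor $\ln Kn$ of linear theory becomes $\frac12\ln Kn$, and $Kn^{a/(1+a)}$ becomes $Kn^{a/(2+2a)}$. Physically, a grazing molecule is accelerated until it overtakes the rest of the gas. It then collides after a time $(\varepsilon g)^{-1/2}$, well before the thermal collision time $1/\varepsilon$.

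We now turn to the proof. The letters $c,C$ denote positive constants independent of $\varepsilon$, $g$ and $z$. The time between non-specular reflections is $\tau(w)=1/(\alpha w)$. Put

$$
\theta(w)=\min(\tau,t_*),\quad \Lambda_p=\int_0^1\theta^p\,dw,\quad \Lambda=\Lambda_1,\quad U=g\Lambda,\quad \eta=\Lambda/t_* .
$$

For type I, $\Lambda\asymp\ln t_*$ and $\Lambda_2\asymp t_*$. For type II, $\Lambda_p\asymp t_*^{\,p-\mu}$. Since $t_*\ge c\varepsilon^{-1/2}$, in both cases $\eta\to0$ uniformly in $g$. We use repeatedly the elementary bounds

$$
\varepsilon\le\varepsilon V\le\frac1{t_*},\quad \varepsilon gt_*^2\le1,\quad \Lambda_{p+1}\le t_*\Lambda_p,\quad 1+\ln t_*\le\Lambda,\quad \ln\frac1\varepsilon\le C\Lambda ,
$$

as well as $\theta\le C/w$ for $w\ge1$. Our norms are $\|F\|=\sup_z\int\omega|F|\,dv$ and $\|F\|_p=\sup_z\int\langle v\rangle^p|F|\,dv$. By Fatou's lemma, $\mathcal C$ is complete in the first of these. From $|v-v_1|\le V\omega(v)\omega(v_1)$ we get

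$$
|\nu[F]|\le V\omega\|F\|,\qquad \|Q^+(F_1,F_2)\|_{L^1}\le V\|F_1\|\,\|F_2\|. \tag{9}
$$

The first step is to follow a molecule back to its last collision or non-specular reflection. Fix $F\in\mathcal C$, write $\nu=\nu[F]$, and consider

$$
w\partial_zf+g\partial_{v_x}f+\varepsilon\nu f=q,\qquad wf(0,v)=(1-\alpha)wf(1,v)+E .
$$

A molecule now at $(z,v)$ met the walls at times $t_k=(z+k)/w$ in the past, $k=0,1,\dots$. At a time $t$ in the past its position, folded by the symmetry, was the fractional part $\{z-wt\}$, and its velocity was $v^\circ=v-gt\hat x$. Integration along this path gives $f=BE+Pq$, with

$$
BE=\sum_k\pi_k\,S(t_k)\,\frac{E(v^\circ)}{\alpha w},\qquad Pq=\int_0^\infty W(t)\,q(\{z-wt\},v^\circ)\,dt. \tag{10}
$$

Here $\pi_k=\alpha(1-\alpha)^k$, and $S(t)$ is the exponential of $-\varepsilon\int\nu$ along the path. Further, $W=(1-\alpha)^{N}S$, where $N\ge wt-1$ counts the $t_k$ below $t$. Solutions are understood in this integrated sense, with integrable fluxes $A$ and $E$. We freely use $v^\circ$ in place of $v$ as an integration variable.

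The norm of an affine function on an interval has a mean of at least one eighth of its maximum. Hence $\int\nu\ge ct(\langle v^\circ\rangle+gt)$ along the path. Since $\varepsilon t+\varepsilon gt^2\ge t/t_*-1$, we obtain

$$
S\le Ce^{-ct/t_*-c\varepsilon t\langle v^\circ\rangle},\qquad W\le Ce^{-ct/\theta-c\varepsilon t\langle v^\circ\rangle},\qquad \sum_k\pi_kS(t_k)\,t_k^p\le C\theta^p. \tag{11}
$$

The last bound also uses $\sum\pi_kt_k^p\le C\tau^p$. Note that $\omega(v)\le\omega(v^\circ)+gt/V$ and $gt/V\le t/t_*$. Define

$$
[q]=\sup_z\Big(\int\omega|q|\,dv+\sup_{0<w\le1}\int\omega|q|\,dv_\parallel\Big).
$$

Then (11) gives

$$
[\omega BE]\le C\ \text{ and }\ \|BE\|_1\le C(1+U)\quad\text{if }|E|\le\Psi,\qquad\qquad \|Pq\|\le C\Lambda[q]. \tag{12}
$$

For the last inequality, the time integral is at most $C\theta(w)$ when $w\le1$. When $w\ge1$ we put $s=wt$. The position $\{z-s\}$ is then independent of $w$, and $W\,dt$ carries the factor $e^{-cs}ds/w$.

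How many molecules do collisions feed into grazing directions? By Archimedes' theorem, the $z$-component of a point uniformly distributed on the collision sphere is uniform on an interval of length $|v_1-v_2|$. This length cancels the collision rate. With $\Omega=\langle v_1\rangle+\langle v_2\rangle$, and for $\chi\ge0$ nondecreasing in its first argument, it follows that

$$
\int\chi(\langle v\rangle,v_z)\,|Q^+(F_1,F_2)|\,dv\le\iint|F_1(v_1)F_2(v_2)|\int_{|w|\le\Omega}\chi(\Omega,w)\,dw\,dv_1dv_2. \tag{13}
$$

Bounds on integrals of the gain term over planes are the basis of the force-free theory of Maslova and Ghomeshi [10]. They remain useful here because the force does not change $w$.

**Lemma.** *Let $I[\chi]=\sup_z\int_{w>0}dv\int_0^\infty dt\,W\chi\,|Q^+(F_1,F_2)(\{z-wt\},v^\circ)|$. For $p=1,2$,*

$$
I[1]\le C\Lambda\|F_1\|\|F_2\|,\qquad I[t^p]\le C\Lambda_{p+1}\|F_1\|_0\|F_2\|_0,
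$$

$$
I[\langle v^\circ\rangle^p]\le C\Lambda\big(\|F_1\|_p\|F_2\|_0+\|F_1\|_0\|F_2\|_p\big).
$$

*Proof.* Eq. (13) gives $\int\langle v\rangle^p|Q^+|\,dv_\parallel\le\iint\Omega^p|F_1F_2|$ for $p=0,1,2$, at almost every $z$ and $w$. Together with (11), this settles the range $w\le1$.

For $w\ge1$, put $s=wt$ again, so that $W\le Ce^{-cs}e^{-c\varepsilon s\langle v^\circ\rangle/w}$. Apply (13) at fixed $s$, using $e^{-x}\le\min(1,1/x)$ for the third weight. Up to constants, the three $w$-integrals are

$$
\int_1^\Omega\frac{dw}w\le\ln V+\frac\Omega V\le C\Lambda\,\omega(v_1)\omega(v_2),\qquad \int_1^\infty\frac{s^p\,dw}{w^{p+1}}\le s^p,
$$

$$
\Omega^{p-1}\int_0^\Omega\min\Big(\frac\Omega w,\frac1{\varepsilon s}\Big)dw\le\Omega^p\,(1+|\ln\varepsilon s|).
$$

Integrate against $e^{-cs}ds$ and use $\ln(1/\varepsilon)\le C\Lambda$. ∎

Since $g^p\Lambda_{p+1}\le V^p\Lambda$, the lemma implies, for $F\in\mathcal C$,

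$$
\|PQ^+(F_1,F_2)\|\le C\Lambda\|F_1\|\|F_2\|,\qquad \sup_z\int\omega^2\,\varepsilon PQ^+(F,F)\,dv\le CD^2\eta . \tag{14}
$$

Moreover, (11), (13) and $\varepsilon t_*\le1$ give $[\omega\,\varepsilon PQ^+(F,F)]\le CD^2$.

We next close the problem at the wall, by Doeblin's splitting [15]. The operator $\mathcal K'A=\mathcal KA-\beta\Psi\int A$ is positive, has $L^1$ norm at most $1-\beta$, and satisfies $|\mathcal K'A|\le\beta^{-1}\Psi\|A\|_{L^1}$. We temporarily replace (3) by

$$
E=\mathcal K'A+j\Psi,\qquad A=\alpha wf(1,\cdot),
$$

with a number $j$. Every history ends in a collision or a non-specular reflection, so that, with integrals over $w>0$,

$$
\int A-\int E=\iint(q-\varepsilon\nu f). \tag{15}
$$

By positivity, $\|A\|_{L^1}\le\|E\|_{L^1}+\|q\|_{L^1}$. A Neumann series therefore gives a unique solution. It is nonnegative when $q$ and $j$ are, and it satisfies $|E|\le C(|j|+\|q\|_{L^1})\Psi$.

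Let $\Phi$ be the solution with $q=0$ and $j=1$. Its mass is bounded above because $S\le1$. For a lower bound, keep only $k=0$, $1\le w\le2$ and $|v^\circ_\parallel|\le1$ in (10). There $S\ge\frac12$ for small $\varepsilon$, by (9). Thus $\Phi\ge c$ on a set of velocities of volume $\pi$ inside a fixed ball. Its mass is therefore bounded below, and $\nu[\Phi]\ge c\langle v\rangle$. The constants in these bounds do not depend on $c_0$ or $D$.

Prescribing the total mass now fixes $j$. The solution $\mathcal Rq$ of zero mass obeys

$$
\|\mathcal Rq\|\le C(\|Pq\|+\|q\|_{L^1}). \tag{16}
$$

Let $\mathcal GF$ be the solution of unit mass with $q=\varepsilon Q^+(F,F)$. Then $\mathcal GF=f_0+j\Phi$, where $f_0\ge0$ and $\sup_z\int\omega^2f_0\le CD^2\eta$, by (9), (12) and (14). For small $\varepsilon$, $j$ thus lies between positive constants independent of $c_0$ and $D$. Choose first $c_0$ small, then $D$ large, and then $\varepsilon_0$ small. With these choices $M\in\mathcal C$, the map $\mathcal G$ sends $\mathcal C$ into itself, and $[\omega\,\mathcal GF]\le C$. From now on, constants may depend on $D$.

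For $F_1,F_2\in\mathcal C$, with $\mathcal R$ built on $\nu[F_1]$,

$$
\mathcal GF_1-\mathcal GF_2=\varepsilon\mathcal R\big(Q^+(F_1,F_1)-Q^+(F_2,F_2)-\nu[F_1-F_2]\,\mathcal GF_2\big).
$$

By (9), (12), (14) and (16), the norm of this difference is at most $C\varepsilon V\Lambda\|F_1-F_2\|\le C\eta\|F_1-F_2\|$. Hence $\mathcal G$ has a unique fixed point $F$. Collisions conserve mass, so (15) and the symmetry give $\int A=\int E$ for this $F$. This forces $j=\beta\int A$, which restores (3). Conversely, every solution in $\mathcal C$ is a fixed point. This proves existence and uniqueness.

Two further bounds follow. First, $\mathcal GM-M=\mathcal R(gv_xM)$ has norm at most $CU$, and $\mathcal G$ is a contraction. Second, $F=BE+\varepsilon PQ^+(F,F)$, and by the lemma the last term has $\|\cdot\|_1\le C\varepsilon(\Lambda V+g\Lambda_2)$. Therefore

$$
\|F-M\|\le CU,\qquad \|F\|_1\le C(1+U). \tag{17}
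$$

We now identify the flux that the wall emits. Let $\Pi$ map $E$ to $A$ in the absence of collisions. It is positive, preserves integrals, and only shifts $v_x$. The operator $\mathcal K\Pi$ contracts functions of zero integral by the factor $1-\beta$ in $L^1$. It thus has a unique fixed point $E_\infty=\alpha wMH$ with $2\int_{w>0}MH\,dv=1$, and $c\le H\le C$. The function $H$ inherits the Lipschitz property of $\kappa$. Consequently

$$
n(w)=\int MH\,dv_\parallel=b\,\phi(0)+O(w),\qquad c\le b\le C .
$$

If the law of the outgoing $w$ is independent of $v'_\parallel$, the $w$-marginals of $E_\infty$ and $\Psi$ are invariant under the same contracting kernel. In that case $n=\phi$ and $b=1$.

The contraction also yields a stability estimate. Suppose that $E=\mathcal K(\Pi E+r)$, and choose $\lambda$ so that $E-\lambda E_\infty$ has zero integral. Its $L^1$ norm is then at most $\|r\|_{L^1}/\beta$, and one more application of the equation gives

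$$
|E-\lambda E_\infty|\le C\|r\|_{L^1}\Psi. \tag{18}
$$

Apply this first to $\alpha wM$, for which $\|r\|_{L^1}\le C\|\Psi-\Pi\Psi\|_{L^1}\le Cg\int\tau\Psi\,dv\le Cg$. Comparing normalizations gives $H=1+O(g)$, and so $b=1+O(g)$.

Apply it next to the true flux, treating $\varepsilon Q(F,F)$ as a source in the collisionless problem. Since $Q(M,M)=0$, Eqs. (9) and (17) give $\|r\|_{L^1}\le C\varepsilon VU\le Cg\eta$. To find $\lambda$, note that (9) implies

$$
1-S\le C\langle v^\circ\rangle\min(1,t/t_*). \tag{19}
$$

Replacing $S$ by 1 in $BE$ therefore changes the density by $O(\eta)$. The term $\varepsilon PQ^+$ also has density $O(\eta)$. Thus $\rho(z)=\lambda+O(\eta)$, and the normalization in (1) gives

$$
\lambda=1+O(\eta),\quad \rho=1+O(\eta),\quad E=E_\infty\,(1+O(\eta))=\alpha wM\,(\lambda+O(g)). \tag{20}
$$

The flow velocity is obtained by writing $v_x=v_x^\circ+gt$ in (10). Define

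$$
Y_p(z)=\int_{w>0}dv^\circ\,MH\sum_k\pi_kS(t_k)\,t_k^p\ \le\ C\Lambda_p .
$$

The part $gt$ contributes $gY_1(1+O(\eta))$ from $BE$. By the lemma, it contributes at most $C\varepsilon g\Lambda_2$ from $\varepsilon PQ^+$.

In the part $v_x^\circ$ we replace $E$ by $\lambda\alpha wM$, at a cost $O(g)$. We also replace $Q^+(F,F)$ by $Q^+(M,M)=\nu_0M$, at a cost $C\varepsilon\Lambda VU\le C\eta U$, by the lemma and (17). What remains would vanish by oddness in $v_x^\circ$ if $S$ were equal to $S_0=e^{-\varepsilon t\nu_0(v^\circ)}$.

Now $\nu$ is Lipschitz in $v$ with constant $\rho$, and $|\nu-\nu_0|\le CV\omega U$. Hence, with $\hat t=\min(t,t_*)$,

$$
|S-S_0|\le C\langle v^\circ\rangle e^{-c\varepsilon t}\min\Big(1,\ \varepsilon gt^2+\frac{Ut}{t_*}\Big)\le C\langle v^\circ\rangle e^{-c\varepsilon t/2}\Big(\varepsilon g\hat t^{\,2}+\frac{U\hat t}{t_*}\Big).
$$

For $t>t_*$, the second inequality uses $\varepsilon gt_*^2\ge\frac14$ if $g\ge\varepsilon$, and $\varepsilon t_*\ge\frac12$ otherwise. Both $\sum_k\pi_k\hat t_k^{\,p}$ and $\varepsilon\int e^{-c\varepsilon t/2}(1-\alpha)^N\hat t^{\,p}dt$ are at most $C\theta^p$. The remaining contribution is therefore $O(\varepsilon g\Lambda_2+\eta U)$. Adding the molecules with $v_z<0$, we arrive at

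$$
u(z)=g\,[Y_1(z)+Y_1(1-z)]+O(g+\varepsilon g\Lambda_2+\eta U). \tag{21}
$$

When $\kappa=1$, the flux $E$ is an exact multiple of $\alpha wM$, and the first error term is absent.

The temperature is treated in the same way, at fixed $g$. In $\int v_x^2F\,dv$, the part $(v_x^\circ)^2$ contributes at most $C(1+\varepsilon\Lambda V^2)\le C\Lambda$. The part $g^2t^2$ contributes at most $C\varepsilon t_*\Lambda_2$ from $\varepsilon PQ^+$. Both are $o(\Lambda_2)$. So is the cross term, by the Cauchy–Schwarz inequality, and so is $u^2\le C\Lambda^2$. Thus

$$
\Theta(z)=g^2\,[Y_2(z)+Y_2(1-z)]+o(\Lambda_2). \tag{22}
$$

It remains to evaluate $Y_p$. For a wall of type I, the error in (21) is $O(g)$, and $\pi_k\le(1-c)^k$. By (11) and (19), $S$ differs from the indicator of $t\le t_*$ by at most $C\langle v^\circ\rangle\min(t/t_*,t_*/t)$. Put $x=z+k$, so that $t_k=x/w$. This difference then contributes $O(x(1-c)^k)$ to the $k$th term of $Y_1$. The rest of that term is

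$$
x\int_{x/t_*}^\infty\pi_k(w)\,n(w)\frac{dw}w=x\,\pi_k(0)\,b\,\phi(0)\ln t_*+O\big((1+k)^3(1-c)^k\big).
$$

Since $\sum_k(2k+1)\pi_k(0)=(2-\alpha_0)/\alpha_0$, Eq. (4) follows.

Now let $g/\varepsilon\to\infty$, for either type of wall. Then $\delta=\eta+\varepsilon t_*\to0$ and $\varepsilon gt_*^2\to1$. At a time $s$ after the start of a path, $|\nu-\rho gs|\le C(\langle v^\circ\rangle+U)$, by (17). Using (11), (20) and $\varepsilon t_*U\le\eta$, we find

$$
|S-e^{-\varepsilon gt^2/2}|\le C\delta\,\langle v^\circ\rangle\,(t/t_*)\,e^{-ct/t_*}.
$$

Consequently

$$
Y_p=\int_0^\infty n(w)\sum_k\pi_k\,t_k^p\,e^{-\varepsilon gt_k^2/2}\,dw+O(\delta\Lambda_p). \tag{23}
$$

For type I and $p=1$, the substitution $t=x/w$ improves this error to $O(\delta)$.

For Maxwell's wall and $p=1$, the $k$th integral in (23) is exactly $\pi_k\phi(0)\,xK_0(x\sqrt{\varepsilon g})$. The Bessel function satisfies $K_0(y)=\ln(2/y)-\gamma+O(y)$ for all $y>0$, and the error in (21) is now $o(g)$. This proves (6).

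For type I and $p=2$, the $k$th integral is $x\int\pi_k(x/t)\,n(x/t)\,e^{-\varepsilon gt^2/2}dt$. After multiplication by $\sqrt{\varepsilon g}$, it converges to $\frac12b\,x\,\pi_k(0)$, with a summable majorant. Together with (22), this proves (5).

For type II, put $w=(\alpha_1t_*)^{-\mu}y$. At fixed $y$ we have $\alpha\to0$. The law of $t_k/t_*$ under the geometric weights $\pi_k$ then tends to the exponential law of rate $y^{1+a}$, uniformly in $z$. On $w\le1$, the integrand of (23) is at most $Ct_*^p\min(1,y^{-p(1+a)})$. The range $w\ge1$ contributes $O(1)$. Dominated convergence gives

$$
Y_p\sim\frac{b\,\phi(0)\,t_*^{\,p-\mu}}{\alpha_1^\mu}\int_0^\infty\!ds\,s^pe^{-s^2/2}\int_0^\infty\!dy\;y^{1+a}e^{-sy^{1+a}}.
$$

The inner integral is $\mu\Gamma(1+\mu)s^{-1-\mu}$, so $2g^pY_p\sim G_p$. The error in (21) is $o(U)$. This proves the assertions concerning (7).

Finally, let $g/\varepsilon\to0$ for type II, so that $V\le2$, $U\to0$ and $\varepsilon t_*\to1$. We write

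$$
F-M=P(gv_xM)+\varepsilon P\big(Q^+(F,F)-\nu[F]M\big)+B(E-\alpha wM).
$$

The second term has norm $O(\eta U)$, by (12), (14) and (17). The estimates leading to (21) show that $B(\alpha wM)$ has a $v_x$-moment of order $U$. By (20), the third term therefore has a $v_x$-moment $O(g+\eta U)$. Both contributions are $o(U)$.

In the first term, use the same variable $y$ and put $t=st_*$. Then $gt\to0$ and $W\to\exp\{-s[y^{1+a}+\nu_0(v_\parallel,0)]\}$, with domination by (11). Integrating over $s$ and using

$$
\int_0^\infty\frac{dy}{y^{1+a}+\nu_0}=\frac{\pi\mu}{\sin\pi\mu}\,\nu_0^{\mu-1}
$$

gives (8). The theorem is proved. ∎

What does this imply for the crossover observed in Ref. [2]? For a thermal wall ($\alpha=\kappa=1$), Eq. (6) reads, in the original units,

$$
v_{\max}=\frac{\hat gL}{\sqrt{2\pi}\,v_T}\left[\ln\frac{4v_T}{L\sqrt{\pi\bar\rho\sigma^2\hat g}}-\gamma+o(1)\right].
$$

Proportionality to $L$ thus holds only up to a logarithm. For a type II wall with $b=1$ it is replaced by $v_{\max}\propto L^{1/(1+a)}$. In neither case does $v_{\max}$ approach a finite limit as the density vanishes. Linear response ends at $g\approx\varepsilon$, that is, at $\pi\bar\rho\sigma^2\approx\hat g/v_T^2$, whatever the width. With the acceleration and temperature of Ref. [2], this gives $\bar\rho\sigma^3\approx0.003$, of the same order as the density of the most dilute run reported there.

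The theorem also shows which departures from Maxwell's hypothesis matter. The kernel $\kappa=1+\xi\,v'_\parallel\!\cdot v_\parallel/(\langle v'\rangle\langle v\rangle)$, with $|\xi|<1$, changes the accommodation of tangential momentum. It has $b=1$, however, and leaves all the leading terms above unchanged. In contrast, a loss of accommodation confined to an arbitrarily narrow range of small normal velocities turns the logarithm into a power. No single fitted Maxwell coefficient can reproduce both effects.

These results concern hard spheres and prescribed wall kernels. We have not proved dynamical stability, or uniqueness outside $\mathcal C$. The bounds on $\kappa$ exclude the Cercignani–Lampis model [16], and the maximum of $v_{\max}$ at higher densities lies outside the dilute limit treated here. Within this scope, the dilute flow is fixed by the behaviour of the wall at grazing incidence, the grazing density $b$, and the single time $t_*$.

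---

[1] J. C. Maxwell, Phil. Trans. R. Soc. London **170**, 231 (1879).

[2] M. Cieplak, J. Koplik and J. R. Banavar, *Molecular dynamics of flows in the Knudsen regime*, arXiv:cond-mat/0007132 (2000).

[3] C. Cercignani, *The Boltzmann Equation and Its Applications* (Springer, New York, 1988).

[4] C.-C. Chen, I-K. Chen, T.-P. Liu and Y. Sone, Commun. Pure Appl. Math. **60**, 147 (2007).

[5] S. Takata and H. Funagane, J. Fluid Mech. **669**, 242 (2011).

[6] M. Tij, M. Sabbane and A. Santos, Phys. Fluids **10**, 1021 (1998); R. Rongali and M. Alam, Phys. Rev. E **98**, 012115 (2018).

[7] R. Esposito, J. L. Lebowitz and R. Marra, Commun. Math. Phys. **160**, 49 (1994).

[8] K. Aoki, S. Takata and T. Nakanishi, Phys. Rev. E **65**, 026315 (2002).

[9] L. Arkeryd and A. Nouri, Ann. Fac. Sci. Toulouse Math. **9**, 375 (2000).

[10] N. B. Maslova, *Nonlinear Evolution Equations: Kinetic Approach* (World Scientific, Singapore, 1993); S. Ghomeshi, *Existence and Uniqueness of Solutions to the Steady Boltzmann Equation*, M.Sc. thesis, University of Victoria (1998).

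[11] T. Doi, APS Division of Fluid Dynamics meetings, abstracts RC.2 (2010) and D36.1 (2014).

[12] N. Chernov and D. Dolgopyat, Russian Math. Surveys **64**, 651 (2009).

[13] M. Epstein, AIAA J. **5**, 1797 (1967).

[14] S. B. Soffer, J. Appl. Phys. **38**, 1710 (1967).

[15] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, London, 1993).

[16] C. Cercignani and M. Lampis, Transp. Theory Stat. Phys. **1**, 101 (1971).
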